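\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title{Global Existence and Large Time Convergence to a Circular Pinch for the Cauchy Problem of 2D Density-Dependent Magnetohydrodynamic Equations with Insulating Vacuum}
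\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional (2D) nonhomogeneous incompressible magnetohydrodynamic (MHD) equations for a fluid of finite mass surrounded by a vacuum that conducts no current. We construct global weak solutions for arbitrarily large data, with merely bounded density, viscosity and conductivity. If the total current is not zero, we prove that every weak solution converges, up to translation, to a single radially symmetric equilibrium, that is, to a circular $z$-pinch. No symmetry, smallness or connectedness of the data is assumed, and the possible limits form an infinite-dimensional family. The proof rests on a free energy for this permanently driven system and on an adiabatic invariant attached to closed magnetic field lines.
\end{abstract}

Math Subject Classification: 35Q35; 35B40; 76W05.

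\section{Introduction}

Parallel currents attract each other, so a column of conducting fluid that carries a current is squeezed by its own magnetic field. This is the pinch effect \cite{Ben}. For an incompressible fluid and a configuration independent of $x_3$, the equations of motion are
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\dv(\rho u)=0,\quad \si_t+\dv(\si u)=0,\quad \mu_t+\dv(\mu u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na p=\dv(2\mu Du)-j\na\psi,\\
(\si\psi)_t+\dv(\si\psi u)=\nu j,\\
\dv u=0,\quad H=\na^\perp\psi,\quad j=\Delta\psi .
\end{cases}
\end{equation}
Here $x\in\R^2$, $t\ge0$, $\na^\perp=(-\pa_2,\pa_1)$, and $Du$ is the symmetric part of $\na u$. The unknowns $\rho,u,p,H,\psi,j$ are the density, velocity, pressure, magnetic field, flux function and current density. The viscosity $\mu$ and the conductivity $\si/\nu$, where $\nu>0$ is constant, are carried by the flow. In particular they may be functions of $\rho$. The Lorentz force is $-j\na\psi=H\cdot\na H-\frac12\na|H|^2$, and \eqref{sys}$_3$ is Ohm's law $\nu j=\si(E+u\times H)$ with $E=\psi_t$. For $\si\equiv1$, applying $\na^\perp$ to \eqref{sys}$_3$ gives the familiar equation $H_t-\nu\Delta H+u\cdot\na H-H\cdot\na u=0$.

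Let $N=\frac1{2\pi}\log|x|$. We consider the Cauchy problem with data
\begin{equation}\label{ini}
(\rho,\si,\mu,\rho u,\si\psi)|_{t=0}=(\rho_0,\si_0,\mu_0,\rho_0u_0,\si_0\,N*j_0).
\end{equation}
At infinity there is no applied magnetic field, and the circulation of $H$ keeps its initial value:
\begin{equation}\label{far}
\na\psi=\na N*j,\qquad \int_{\R^2} j\,dx=I\triangleq\int_{\R^2} j_0\,dx .
\end{equation}
The number $I$ is the total current.

We first recall what is known when $H=0$. Weak solutions with vacuum and variable viscosity are constructed in Lions' book \cite{Lions}. For constant viscosity, L\"u-Shi-Zhong \cite{LSZ} obtained global strong solutions in $\R^2$ with far field vacuum, and Danchin-Mucha \cite{DM} treated merely bounded densities in bounded domains and on the torus. The final state of a fluid of finite mass was identified recently by \v Skondri\'c-Violini \cite{SV} and Fan-L\"u-Wang \cite{FLW}: the motion becomes a translation exponentially fast, and the density freezes in a shape of no particular symmetry. The problem is harder when a force keeps rearranging the density, since the equilibria then form a continuum and the velocity is only known to be square integrable in time. For gravity this question was studied by Gerbeau-Le Bris \cite{GL2}. Convergence near stable stratifications was proved in \cite{DGL} for the Stokes-transport system.

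For the MHD system, Gerbeau-Le Bris \cite{GL1} constructed weak solutions in bounded domains when the conductivity has a positive lower bound. The starting point of the present paper is the work of L\"u-Xu-Zhong \cite{LXZ}. For $\si\equiv1$, constant $\mu$ and large data with far field vacuum, they obtained global strong solutions in $\R^2$ and showed that $\na u$ and $\na H$ decay to zero. In that setting the vacuum conducts as well as the fluid, so the current diffuses to infinity. Moreover, the hypothesis $H_0\in L^2$ excludes a net current. No pinch can form there. Insulating regions have been treated for free boundary problems, locally in time or for small data \cite{PS,SF}, and for rigid inclusions \cite{BNSS}. Studies of the pinch such as \cite{BGT,MM} take the circular geometry as given. To our knowledge, it has not been shown that the equations produce this geometry from general data. The aim of this paper is to prove that they do, and that each solution selects one equilibrium.

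We fix some notation. Integrals and norms without a specified domain are taken over $\R^2$. We write $B_R(a)$ for the disc of radius $R$ about $a$, $B_R=B_R(0)$, and $\ell(x)=\log(e+|x|)$. Finiteness of $\int j^2/\si\,dx$ includes the requirement that $j=0$ a.e.\ on $\{\si=0\}$. Set
\[
\Psi\triangleq N*\si,\qquad g\triangleq j-I\si,\qquad
\cP\triangleq\frac1{4\pi}\iint\log|x-y|\,\si(x)\si(y)\,dxdy,
\]
and define the free energy and its dissipation by
\begin{equation}\label{ED}
\cE\triangleq\frac12\int\big(\rho|u|^2+|H-I\na^\perp\Psi|^2\big)dx+I^2\cP,\qquad
\cD\triangleq\int\Big(2\mu|Du|^2+\nu\frac{g^2}{\si}\Big)dx .
\end{equation}
We assume that, for some constants $K\ge1$ and $M>0$,
\begin{equation}\label{h1}
0\le\si_0\le K,\quad 0\le\rho_0\le K\si_0,\quad K^{-1}\le\mu_0\le K,\quad \int\si_0\,dx=1,\quad\int\rho_0\,dx=M .
\end{equation}
The value of $\int\si_0\,dx$ is only a normalization of $\nu$.

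\begin{definition}\label{def}
We call $(\rho,\si,\mu,u,\psi)$ a global weak solution of \eqref{sys}--\eqref{far} if $(\rho,\si,\mu)$ satisfies \eqref{h1} at every time and the following hold.

{\rm(i)} For every $T>0$,
\[
\begin{cases}
\rho,\si\in C([0,T];L^1),\quad\mu\in C([0,T];L^1_\loc),\quad \si\ell^2,\ \rho|u|^2\in L^\infty(0,T;L^1),\\
u\in L^2(0,T;H^1_\loc),\quad\psi\in L^\infty(0,T;H^1_\loc),\quad |\na u|^2,\ j^2/\si\in L^1(\R^2\times(0,T)).
\end{cases}
\]

{\rm(ii)} The problem \eqref{sys}--\eqref{ini} is satisfied in the sense of distributions, with divergence-free test fields in \eqref{sys}$_2$, and \eqref{far} holds for a.e.\ $t$.

{\rm(iii)} For $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{en}
\cE(t)+\int_s^t\cD\,d\tau\le\cE(s)\qquad\text{for a.e. }t>s .
\end{equation}
\end{definition}

The main result is the following.

\begin{theorem}\label{thm}
In addition to \eqref{h1}, assume that
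\begin{equation}\label{h2}
\si_0\ell^2\in L^1,\qquad \sqrt{\rho_0}\,u_0\in L^2,\qquad j_0^2/\si_0\in L^1 .
\end{equation}
Then the problem \eqref{sys}--\eqref{far} has a global weak solution.

Suppose moreover that $I\ne0$, and put $U=M^{-1}\int\rho_0u_0\,dx$. Then for every global weak solution there are a locally absolutely continuous path $a:[0,\infty)\to\R^2$ and a radial function $\si_\infty$, with $0\le\si_\infty\le K$ and $\int\si_\infty dx=1$, such that
\begin{equation}\label{r1}
\int_0^\infty\big(|a'-U|^2+\|\na u\|_{L^2}^2+\|j-I\si\|_{L^2}^2\big)dt<\infty
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{r2}
\si(a(t)+\cdot,t)\rightharpoonup\si_\infty\quad\text{weakly in }L^r,\quad1\le r<\infty .
\end{equation}
Furthermore, as $t\to\infty$ outside a null set,
\begin{equation}\label{r3}
\|\sqrt\rho\,(u-U)(\cdot,t)\|_{L^2}+\|H(a(t)+\cdot,t)-H_\infty\|_{L^2+L^\infty}\to0,
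\end{equation}
where
\[
H_\infty(x)=\frac{I\,x^\perp}{2\pi|x|^2}\int_{B_{|x|}}\si_\infty\,dy,\qquad x^\perp=(-x_2,x_1).
\]
\end{theorem}

\begin{remark}
One may take $\rho_0=\si_0=\mathbf 1_D$ for any bounded measurable set $D$ of unit area, for instance a union of distant columns, and $j_0$ may change sign. Then \eqref{r2} describes the density itself: no mass is lost, and the columns merge into one round column. Any nonzero current suffices. For $I=0$ the conclusion is false, because $u=0$, $\psi=0$ is a solution for every $\si_0$.
\end{remark}

\begin{remark}
Every radial $\si$ gives an equilibrium, with $u=0$ and $\psi=I\Psi+\nu It$. Thus $\si_\infty$ may be hollow or non-monotone. The electric field $\nu I$ and the Joule heating $\nu I^2$ do not vanish at equilibrium, so the system is driven for all time. The theorem shows that this driving sustains neither oscillations nor turbulence in 2D, however small $\mu$ and $\nu$ are. In three dimensions, by contrast, compressible $z$-pinches are unstable \cite{BGT}.
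\end{remark}

\begin{remark}
As in \cite{Lions,LSZ,LXZ}, the viscosity remains positive in the vacuum. We do not prove uniqueness of weak solutions or a rate in \eqref{r2}. Nor do we exclude fine mixing of fluid and vacuum as $t\to\infty$, which is why \eqref{r2} is stated in the weak topology.
\end{remark}

We now describe the proof. When $I\ne0$ the magnetic energy is infinite and energy is supplied from infinity. The first observation is that \eqref{en} holds nevertheless. The term $I^2\cP$ is an attractive interaction energy, and it confines the fluid. The dissipation shows that the force $\si\na\Psi$ is locally a gradient up to an error $\ve(t)$ in $H^{-1}$, with $\ve\in L^2(0,\infty)$. Hence each limit point of $\si$ is the nonnegative vorticity of a steady Euler flow. Such vorticities are radial. This was proved by G\'omez-Serrano-Park-Shi-Yao \cite{GPSY} for patches and for smooth compactly supported functions, and by Fan-Wang-Xie-Zhan \cite{FWXZ} in $C^1\cap L^1\cap L^\infty$. Our limit points are only bounded, so we give a proof in that class (Lemma \ref{rig}). Like \cite{FWXZ}, it combines the Pohozaev and isoperimetric inequalities in the manner of Lions \cite{L81}; see also \cite{Serra}.

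The main difficulty is to exclude a slow drift among the radial states. The obvious bound for the speed of this drift is $\om(t)=\|\na u\|_{L^2}$, which is not known to be integrable. We also have no linear bound for the asymmetry in terms of $\ve$, since the field may vanish on the core of a hollow column. We therefore measure the amount of $\si$ inside a field line of given area, and not inside a circle. This is the flux surface averaging of plasma physics \cite{KK}, carried out here in the hodograph variables of \cite{DJ}. Since $\si$ is rough, a direct estimate of the derivative of this quantity gives only $C\ve^{1/2}\om$. We compare the field with a nearby exact equilibrium, which is in general not radial (Lemma \ref{ref}), and show that the dangerous terms add up to a time derivative. After a small correction the derivative is $O(\ve\om)$, which is integrable (Lemma \ref{inv}). The argument takes place in a thin ring and needs no quantitative information on the core or the tail.

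The paper is arranged as follows. Section \ref{s2} contains auxiliary results. Section \ref{s3} gives time-independent estimates for an arbitrary weak solution. In Section \ref{s4} we construct solutions and finish the proof of Theorem \ref{thm}.

\section{Preliminaries}\label{s2}

We begin with a weighted inequality. For $b\in\R^2$, let $[v]_b=\frac1\pi\int v\,(1+|x-b|^2)^{-2}dx$.

\begin{lemma}\label{wt}
Let $q\in\{2,4\}$, $0\le s\in L^\infty$, $v\in H^1_\loc$ and $\na v\in L^2$. Then
\[
\int s\,|v-[v]_b|^qdx\le C\|\na v\|_{L^2}^q\Big(\|s\|_{L^\infty}+\int s\,\ell^{q/2}(x-b)\,dx\Big).
\]
\end{lemma}

\begin{proof}
Take $b=0$ and set $y=|v-[v]_0|^2/\|\na v\|_{L^2}^2$. After stereographic projection, the Trudinger-Moser inequality on the sphere \cite{Moser} reads $\int e^{cy}(1+|x|^2)^{-2}dx\le C$, with absolute constants $c,C>0$. Distinguishing whether $e^{cy/2}\ge(1+|x|^2)^2$ or not, we get $y^{q/2}\le Ce^{cy}(1+|x|^2)^{-2}+C\ell^{q/2}$. Multiply by $s$ and integrate.
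\end{proof}

\begin{lemma}\label{pot}
{\rm(a)} If $f\in L^1\cap L^2$ and $w$ is a bounded Lipschitz vector field, then
\begin{equation}\label{sym}
\int f\,w\cdot\na N*f\,dx=\frac1{4\pi}\iint f(x)f(y)\frac{(w(x)-w(y))\cdot(x-y)}{|x-y|^2}\,dxdy .
\end{equation}

{\rm(b)} If $0\le\si\le K$ and $\int\si\,dx=1$, then $\|\na N*\si\|_{L^\infty}+\|\na(\na N*\si)\|_{L^4}\le C(K)$. If $\si_n\rightharpoonup\si$ weakly-$*$ within this class, then $\na N*\si_n\to\na N*\si$ uniformly.

{\rm(c)} Suppose also that $\si\ell^2\in L^1$, $g^2/\si\in L^1$ and $\int g\,dx=0$. Then, for all $b\in\R^2$ and all $v$ as in Lemma \ref{wt},
\[
\|\na N*g\|_{H^1}^2\le C\Big(K+\int\si\ell(x-b)dx\Big)\int\frac{g^2}\si\,dx,\qquad
\int(\na N*g)\cdot\na v\,dx=-\int gv\,dx .
\]
\end{lemma}

\begin{proof}
Part (a) follows by exchanging $x$ and $y$. The bounds in (b) are standard. Since no mass is lost, $\{\si_n\}$ is tight. The fields $\na N*\si_n$ are therefore equicontinuous, uniformly small at infinity and pointwise convergent.

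For (c), we have $\int gv\,dx=\int g(v-[v]_b)dx$. By Lemma \ref{wt} and the Riesz theorem, this functional equals $-\int\na v_0\cdot\na v\,dx$ for some $v_0$, and $\|\na v_0\|_{L^2}$ obeys the stated bound. The field $\na v_0-\na N*g\in L^2+L^4$ is harmonic, so it vanishes. Finally, $\|\na^2v_0\|_{L^2}=\|g\|_{L^2}$.
\end{proof}

\begin{lemma}\label{dl}
Let $u_n$ be divergence free, with $\|\na u_n\|_{L^2}+|[u_n]_0|$ bounded in $L^2(0,T)$ and $u_n\rightharpoonup u$ in $L^2(0,T;H^1_\loc)$. Let $s_n,s$ be the bounded solutions of the transport equations with velocities $u_n,u$ and a common datum $s_0\in L^\infty$. Then $s_n\to s$ in $C([0,T];L^r_\loc)$ for $1\le r<\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{wt} gives $u/(1+|x|)\in L^2(0,T;L^4)$. For such divergence-free Sobolev fields, bounded solutions are unique, renormalized and continuous in $L^r_\loc$ \cite{DL}. Along a subsequence, $s_n$ and $s_n^2$ converge in $C([0,T];H^{-1}_\loc)$ to solutions with data $s_0$ and $s_0^2$. These are $s$ and $s^2$, so the convergence is strong.
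\end{proof}

The next interpolation inequality is proved by the method of Hedberg \cite{Hed}.

\begin{lemma}\label{int}
On a flat two-dimensional torus, every bounded $f$ of mean zero satisfies
\[
\|\na\Delta^{-1}f\|_{L^4}^2\le C\|f\|_{H^{-2}}\|f\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $h=\Delta^{-1}f$ and let $h^*$ be its maximal function. The identity $h=e^{s\Delta}h-\int_0^se^{\tau\Delta}f\,d\tau$ gives $|\na h|\le Cs^{-1/2}h^*+Cs^{1/2}\|f\|_{L^\infty}$ for all $s>0$. Hence $|\na h|^2\le Ch^*\|f\|_{L^\infty}$. Now take $L^2$ norms.
\end{proof}

Finally, we identify the equilibria.

\begin{lemma}\label{rig}
Let $0\le\si\in L^\infty$, $\int\si\,dx=1$ and $\na\Psi=\na N*\si$. If $\int\si\na\Psi\cdot\na^\perp\zeta\,dx=0$ for all $\zeta\in C_0^\infty$, then $\si$ is radial about some point.
\end{lemma}

\begin{proof}
We have $\si\na\Psi=-\na P$, with $\na P\in L^1\cap L^\infty$. By Sobolev's inequality we may take $P\in L^2$, and then $P\to0$ at infinity. By the coarea formula, for a.e.\ $s\ne0$ the set $\{P=s\}$ has finite length $L(s)$ and agrees, up to a set of zero length, with the reduced boundary of $D_s=\{P>s\}$. At almost every point of it, $\na P\ne0$ and the outer normal of $D_s$ is $n=\na\Psi/|\na\Psi|$.

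For such $s<0$, the divergence theorem on the bounded set $\{P<s\}$ gives $0\le\int_{\{P<s\}}\si\,dx=-\int_{\{P=s\}}|\na\Psi|\,dl$. So this set is empty, and $P\ge0$. Next, $\si=\Delta\Psi=0$ a.e.\ on $\{\na\Psi=0\}$, whence $\si=0$ a.e.\ on $\{\na P=0\}$. Thus $m(s)=\int_{D_s}\si\,dx$ is absolutely continuous on $[0,\infty)$, $m(0)=1$, and for a.e.\ $s>0$,
\[
m(s)=\int_{\{P=s\}}|\na\Psi|\,dl,\qquad -m'(s)=\int_{\{P=s\}}\frac{dl}{|\na\Psi|}.
\]
The Cauchy-Schwarz and isoperimetric inequalities yield
\begin{equation}\label{iso}
-m(s)m'(s)\ge L(s)^2\ge4\pi|D_s| .
\end{equation}
Integrating in $s$, we get $\frac12\ge4\pi\int P\,dx$.

On the other hand, apply \eqref{sym} with $f=\si$ and $w=x\chi(x/R)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. Letting $R\to\infty$ gives $2\int P\,dx=\frac1{4\pi}$. So equality holds in \eqref{iso}. For a.e.\ $s\in(0,\max P)$, the set $D_s$ is therefore a disc $B_{r_s}(a_s)$ up to a null set, and $\na\Psi$ is a constant positive multiple of $n$ on its boundary. In particular $\Psi$ is constant on that circle.

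Put $\xi(s)=\int_{D_s}\si x\,dx$. Green's formula gives $\xi=ma_s$, and the coarea formula gives $\xi'=m'a_s$. Hence $\xi/m$ is constant, that is, the discs are concentric. By the coarea formula again, $\si\,dx$ is a superposition of uniform measures on their boundaries.
\end{proof}

\section{A Priori Estimates}\label{s3}

Throughout this section $I\ne0$, the data satisfy \eqref{h1} and \eqref{h2}, and $(\rho,\si,\mu,u,\psi)$ is any global weak solution. Constants $C$ may depend on $\nu$ and the data, but not on time. We set
\[
\om(t)\triangleq\|\na u(\cdot,t)\|_{L^2},\qquad\ve(t)\triangleq\Big(\int_t^{t+1}\cD\,ds\Big)^{1/2}.
\]

\subsection{Lower Order Estimates}

Since $\si\le K$, we have
\begin{equation}\label{low}
0\le\iint\ell(x-y)\si(x)\si(y)\,dxdy\le4\pi\cP+CK .
\end{equation}
Also $2\|Du\|_{L^2}^2=\om^2$. Hence \eqref{en} gives
\begin{equation}\label{dis}
\sup_{t\ge0}\cP+\int_0^\infty(\cD+\om^2+\ve^2)\,dt\le C,\qquad \ve\le C,\qquad\lim_{t\to\infty}\ve(t)=0 .
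\end{equation}

Momentum is conserved, by a cutoff argument as in \cite{FLW}. Indeed, let $l$ be linear, and let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The fields $w_R=\na^\perp\big(l(x)\chi(\log|x|/\log R)\big)$ are uniformly bounded, equal $\na^\perp l$ on $B_R$, and satisfy $\|\na w_R\|_{L^2\cap L^\infty}\to0$. Testing \eqref{sys}$_2$ with $w_R$ and using \eqref{sym}, we get $\int\rho u\,dx=MU$ for a.e.\ $t$. A Galilean transformation therefore changes $\cE$ by a constant. In the rest of this section we assume that $U=0$.

\begin{lemma}\label{cen}
Let $\langle x\rangle=(1+|x|^2)^{1/2}$. For each $t$ there is a unique $a(t)$ such that
\begin{equation}\label{cdef}
\int\si(x,t)\frac{x-a(t)}{\langle x-a(t)\rangle}\,dx=0 .
\end{equation}
The path $a$ is locally absolutely continuous, and
\begin{equation}\label{con}
\int\si\ell(x-a(t))\,dx\le C,\qquad |a'|+\|\sqrt\si u\|_{L^2}+\|u\|_{L^4(B_R(a(t)))}\le C(R)\om .
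\end{equation}
\end{lemma}

\begin{proof}
By \eqref{low} and \eqref{dis}, there is $b=b(t)$ with $\int\si\ell(x-b)dx\le C$. The function $\Xi(a,t)=\int\si(\langle x-a\rangle-\langle x\rangle)dx$ is strictly convex in $a$, with Hessian at least $\int\si\langle x-a\rangle^{-3}dx$. Three quarters of the mass of $\si$ lie within a fixed distance of $b$. So $(a-b)\cdot\na\Xi(a,t)>0$ for $|a-b|\ge C$. Thus $\Xi$ has a unique critical point $a(t)$, we have $|a(t)-b|\le C$, and
\begin{equation}\label{cvx}
|\na\Xi(a,t)|\ge C^{-1}\min\{1,|a-a(t)|\}.
\end{equation}
The first bound in \eqref{con} follows.

Since $\rho\le K\si$ and $\int\rho u\,dx=0$, Lemma \ref{wt} with $s=\rho$ gives $|[u]_{a(t)}|\le C\om$. The same lemma with $s=\si$ and $s=\mathbf 1_{B_R(a(t))}$ then gives the bounds on $u$. Finally,
\begin{equation}\label{flux}
\si(s)-\si(t)=-\dv k,\qquad k=\int_t^s\si u\,d\tau,\qquad\|k\|_{L^1\cap L^2}\le C\Big|\int_t^s\om\,d\tau\Big| .
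\end{equation}
Hence $|\na\Xi(a(s),t)|\le C\|k\|_{L^1}$, and \eqref{cvx} yields $|a'|\le C\om$.
\end{proof}

\begin{lemma}\label{dec}
We have $\|\sqrt\rho u\|_{L^2}+\|H-I\na^\perp\Psi\|_{L^2}\to0$ as $t\to\infty$ outside a null set.
\end{lemma}

\begin{proof}
By \eqref{con} and Lemma \ref{pot}(c), $\cE_1\triangleq\cE-I^2\cP\le C\cD$. By \eqref{flux} and Lemma \ref{pot}(b),
\[
|\cP(s)-\cP(t)|=\frac12\Big|\int k\cdot\na(\Psi(s)+\Psi(t))\,dx\Big|\le C\Big|\int_t^s\om\,d\tau\Big| .
\]
Averaging \eqref{en} over $s\in(t-1,t)$, we obtain $\cE_1(t)\le C\ve(t-1)^2+C\ve(t-1)$, which tends to zero.
\end{proof}

\begin{lemma}\label{res}
For all $t\ge0$ and $\zeta\in H_0^2(B_R(a(t)))$,
\begin{equation}\label{resid}
\Big|\int(\si\na\Psi)(x,t)\cdot\na^\perp\zeta\,dx\Big|\le C(R)\ve(t)\|\zeta\|_{H^2}.
\end{equation}
Every weak-$*$ limit point of $\si(a(t)+\cdot,t)$ as $t\to\infty$ has mass one and is radial about the origin. If $\Psi^\sharp$ denotes the angular mean of $\Psi$ about $a(t)$, then
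\begin{equation}\label{asym}
\lim_{t\to\infty}\|\na\Psi-\na\Psi^\sharp\|_{L^\infty}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\na^\perp\zeta$ with $\|\zeta\|_{H^2}=1$, and put $h(s)=\int(\si\na\Psi)(s)\cdot w\,dx$ for $s\in[t,t+1]$. On this interval $|a(s)-a(t)|\le C$. By Lemma \ref{pot},
\[
j\na\psi-I^2\si\na\Psi=Ig\na\Psi+(I\si+g)\na N*g
\]
has norm at most $C(\cD^{1/2}+\cD)$ in $L^{4/3}(B_R(a(t)))$. Test \eqref{sys}$_2$ with $\chi(s-t)w$, where $\chi\in C_0^\infty(0,1)$ has integral one. Using \eqref{con} for the inertial terms, we find
\[
I^2\Big|\int\chi(s-t)h(s)\,ds\Big|\le C\int_t^{t+1}(\cD^{1/2}+\cD)\,ds\le C\ve(t).
\]
Moreover, \eqref{flux} gives $\|\na\Psi(s)-\na\Psi(t)\|_{L^2}\le\|k\|_{L^2}$, and so
\[
|h(s)-h(t)|\le\|k\|_{L^2}\|\na\Psi(t)\cdot w\|_{H^1}+K\|k\|_{L^2}\|w\|_{L^2}\le C\ve(t).
\]
This proves \eqref{resid}.

By \eqref{con}, a limit point has mass one and satisfies \eqref{cdef} with $a=0$. By \eqref{resid}, Lemma \ref{pot}(b) and Lemma \ref{rig}, it is radial about some point. That point also satisfies \eqref{cdef}, so by strict convexity it is the origin. Now \eqref{asym} follows from Lemma \ref{pot}(b).
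\end{proof}

\subsection{Estimates along the Field Lines}

From now on we take $a(t)$ as the origin. Then $\si_t+\dv(\si\na^\perp\vp)=0$, where $\na^\perp\vp=u-a'$. Let
\[
m(r,t)\triangleq\int_{B_r}\si\,dx .
\]
Fix $r_0>0$ and $m_0>0$. We work on an arbitrary interval
\begin{equation}\label{J}
J=[t_1,t_2]\subset[T_0,\infty)\quad\text{on which}\quad m(r_0,t)\ge m_0,
\end{equation}
with $T_0$ large. Constants may now depend on $r_0$ and $m_0$, but not on $J$ or $T_0$. We write $o(1)$ for quantities that tend to zero as $T_0\to\infty$, uniformly in $J$ and $t\in J$.

Subtract from $\Psi$ its mean over $\{|x|=r_0\}$. Since $\na\Psi_t=-\na\Delta^{-1}\dv(\si\na^\perp\vp)$, there is a function $\Lambda$ with
\begin{equation}\label{Lam}
\na\Psi_t+\si\na^\perp\vp=\na^\perp\Lambda .
\end{equation}
We normalize $\vp$ and $\Lambda$ to have mean zero on $B_{2r_0}$. Split $\si\na^\perp\vp$ into its parts inside and outside $B_{4r_0}$, and estimate these in $L^4$ and $L^2$ respectively by \eqref{con}. The Calder\'on-Zygmund inequality then gives
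\begin{equation}\label{tim}
\|\vp\|_{H^2(B_{2r_0})}+\|\Psi_t\|_{W^{1,4}(B_{2r_0})}+\|\Lambda\|_{W^{1,4}(B_{2r_0})}\le C\om .
\end{equation}

Let $\te$ be the polar angle, $z=|x|^2/2$ and $z_0=r_0^2/2$, so that $dx=dz\,d\te$. We have $\Psi^\sharp_z=m/(4\pi z)$, and $m$ is $2\pi K$-Lipschitz in $z$. By \eqref{J} and \eqref{asym}, $C^{-1}\le\Psi_z\le C$ in a fixed ring around $\{z=z_0\}$. Hence, for small $d>0$, the equation $\Psi=c$ defines in this ring a function
\[
z=Y(\te,c,t),\qquad(\te,c)\in Q\triangleq(\R/2\pi\mathbb Z)\times(-d,d).
\]
We regard $\si,\vp,\Lambda$ and $b\triangleq\frac12|\na\Psi|^2$ as functions of $(\te,c,t)$. In the rest of this section, derivatives of these functions refer to the new variables, and norms and integrals are taken over $Q$ unless otherwise stated. A bar denotes the mean in $\te$, and $\Pi f=f-\bar f$. We write $\pa_\te^{-1}$ for the primitive with zero mean. Define
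\[
F(z,\xi,q)=\frac1{2q}\Big(2z+\frac{\xi^2}{2z}\Big),\qquad \cM(Y)=F_z-\pa_\te F_\xi-\pa_cF_q,
\]
where the derivatives of $F$ are evaluated at $(Y,Y_\te,Y_c)$.

\begin{lemma}\label{hod}
On $J$ we have $C^{-1}\le Y,Y_c\le C$, $\|Y\|_{W^{2,4}}\le C$, and
\begin{gather}
\|Y-\bar Y\|_{C^1}+|\bar Y(0,t)-z_0|=o(1),\qquad\|Y_t\|_{W^{1,4}}+\|\vp\|_{H^2}+\|\Lambda\|_{W^{1,4}}\le C\om,\label{Y1}\\
\si=\cM(Y),\qquad b=-F_q(Y,Y_\te,Y_c),\qquad Y_cb_t-b_cY_t=\si\vp_\te-\Lambda_\te,\label{Y2}\\
\Big|\int\si\zeta_\te\,d\te dc\Big|\le C\ve\|\zeta\|_{H^2}\qquad\text{for all }\zeta\in H_0^2(Q).\label{Y3}
\end{gather}
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{chain}
\Psi_z=\frac1{Y_c},\quad\Psi_\te=-\frac{Y_\te}{Y_c},\quad\Psi_t=-\frac{Y_t}{Y_c},\quad
\na_x^\perp f\cdot\na_x\Psi=-\frac{f_\te}{Y_c},\quad dx=Y_c\,d\te dc,
\end{equation}
where $f_\te$ is taken at fixed $c$. The change of variables and its inverse are bounded in $W^{2,4}$, so they preserve $W^{1,4}$ and $H^2$. The bounds now follow from \eqref{asym} and \eqref{tim}, and \eqref{Y3} follows from \eqref{resid}.

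By \eqref{chain}, $b=-F_q$ and $b\,dx=F\,d\te dc$. Taking the first variation of the Dirichlet integral in both sets of variables gives $\si=\cM(Y)$. Finally, $\na\Psi\cdot\na\Psi_t=b_t-b_cY_t/Y_c$. The last identity in \eqref{Y2} is therefore the scalar product of \eqref{Lam} with $Y_c\na\Psi$.
\end{proof}

Next we construct an exact equilibrium close to $Y$. Let $Q'=Q\cap\{|c|<d/2\}$.

\begin{lemma}\label{ref}
If $d$ is small and $T_0$ is large, then on $J$ we can write $Y=V+Z$, where $\bar Z=0$ and
\begin{gather}
\|Z\|_{W^{2,4}}\le C,\qquad\|Z_t\|_{W^{1,4}}\le C\om,\qquad\|Z\|_{W^{1,4}}^2+\|Z\|_{L^2}+\|Z_\te\|_{L^2(Q')}\le C\ve,\label{Z}\\
\cM(V)=\si_*(c,t)\ \text{ in }Q',\qquad\|V_\te\|_{W^{2,4}(Q')}+\|V_{\te\te}\|_{W^{2,4}(Q')}\le C,\label{V}
\end{gather}
for some function $\si_*$ independent of $\te$.
\end{lemma}

\begin{proof}
\emph{Step 1. Linear estimates.} The linearization $\cM'(Y)$ is the symmetric operator in divergence form whose coefficients are the second derivatives of $F$. The operator $L_0=\cM'(\bar Y)$ is uniformly elliptic and commutes with $\Pi$. Its coefficients are bounded independently of $d$. By Poincar\'e's inequality, we can fix $d$ so small that $L_0$ is uniformly coercive on $H_0^1(Q)$. Its coefficients are also bounded in $W^{1,4}\subset C^{1/2}$. By the standard $L^r$ theory of the Dirichlet problem, $L_0$ is an isomorphism
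\[
W_0^{1,4}\to W^{-1,4}\qquad\text{and}\qquad W^{2,r}\cap W_0^{1,r}\to L^r\quad(r=2,4),
\]
with uniformly bounded inverse.

Let $L$ be an average of operators $\cM'(Y')$, where $\|Y'\|_{W^{2,4}}\le A'$ and $\|Y'-\bar Y\|_{C^1}\le\tau$. For small $\tau$,
\begin{equation}\label{per}
\begin{aligned}
\|(L-L_0)\zeta\|_{W^{-1,4}}&\le C\tau\|\zeta\|_{W^{1,4}},\\
\|(L-L_0)\zeta\|_{L^2}&\le C\tau\|\zeta\|_{H^2}+C(A')\|\zeta\|_{W^{1,4}},\\
\|(L-L_0)\zeta\|_{L^4}&\le C\tau\|\zeta\|_{W^{2,4}}+C(A')\|\zeta\|_{C^1}.
\end{aligned}
\end{equation}
If $\bar f=0$, the iteration $\zeta\mapsto L_0^{-1}(f+\Pi(L_0-L)\zeta)$ contracts in $W_0^{1,4}$. It stays bounded in $H^2$ when $f\in L^2$. So the problem $\Pi L\zeta=f$, $\bar\zeta=0$ has a unique solution in $W_0^{1,4}$, and
\begin{equation}\label{lin}
\|\zeta\|_{W^{1,4}}\le C\|f\|_{W^{-1,4}},\qquad\|\zeta\|_{H^2}\le C(A')\|f\|_{L^2}.
\end{equation}

\emph{Step 2. Construction.} Let $\chi\in C_0^\infty(-d,d)$ equal $1$ for $|c|\le3d/4$. For smooth $\zeta$ we have $\int\chi(\Pi\si)\zeta=\int\si\pa_\te(\chi\pa_\te^{-1}\Pi\zeta)$. Extending $\chi\Pi\si$ periodically in $c$, we get from \eqref{Y3} and Lemma \ref{int} that
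\begin{equation}\label{sm}
\Big|\int\chi(\Pi\si)\zeta\Big|\le C\ve\|\zeta\|_{H^2},\qquad\|\chi\Pi\si\|_{W^{-1,4}}^2\le C\ve .
\end{equation}
We solve
\begin{equation}\label{Zeq}
\Pi\big(\cM(Y)-\cM(Y-Z)\big)=\chi\Pi\si .
\end{equation}
Put $L^Z=\int_0^1\cM'(Y-sZ)ds$. Then \eqref{Zeq} says that $Z$ is a fixed point of the map $Z\mapsto L_0^{-1}\Pi\big((L_0-L^Z)Z+\chi\si\big)$. Consider this map on the convex set
\[
\{Z\in W_0^{1,4}:\ \bar Z=0,\ \|Z\|_{W^{2,4}}\le A,\ \|Z\|_{W^{1,4}}\le\eta\},
\]
which is closed in $W^{1,4}$. First fix $A$ with $A\ge1+\|L_0^{-1}(\chi\Pi\si)\|_{W^{2,4}}$ at all times. By interpolation, $\|Z\|_{C^1}$ is as small as we wish on this set when $\eta$ is small. The derivative of the map is $L_0^{-1}\Pi(L_0-\cM'(Y-Z))$. Choosing $\eta$ small and then $T_0$ large, we see from \eqref{per} and \eqref{sm} that the map preserves the set and is a $\frac12$-contraction in $W^{1,4}$. Its fixed point satisfies $\|Z\|_{W^{1,4}}^2\le C\ve$.

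Set $V=Y-Z$. Then \eqref{Zeq} reads $\Pi\cM(V)=(1-\chi)\Pi\cM(Y)$. Subtracting this identity at two nearby times and using \eqref{lin}, we get
\[
\|Z(t)-Z(s)\|_{W^{1,4}}\le C\|Y(t)-Y(s)\|_{W^{1,4}}.
\]
Thus $Z$ is absolutely continuous in $W^{1,4}$, and $\|Z_t\|_{W^{1,4}}\le C\om$.

For $|c|<3d/4$ the function $\cM(V)$ does not depend on $\te$. Take difference quotients in $\te$ twice and apply interior $W^{2,4}$ estimates. This gives \eqref{V}, in fact on $\{|c|<2d/3\}$.

\emph{Step 3. Duality.} Solve $\Pi L^Z\zeta=Z$. By \eqref{Zeq}, \eqref{sm} and \eqref{lin},
\[
\|Z\|_{L^2}^2=\langle L^ZZ,\zeta\rangle=\int\chi(\Pi\si)\zeta\le C\ve\|Z\|_{L^2}.
\]
From now on let $L=\cM'(V)$. Taylor's formula gives
\begin{equation}\label{tay}
\|\cM(Y)-\cM(V)-LZ\|_{H^{-1}}\le C\|Z\|_{W^{1,4}}^2\le C\ve .
\end{equation}
Let $\chi_1\in C_0^\infty(-2d/3,2d/3)$ equal $1$ for $|c|\le d/2$, and solve $\Pi L\zeta=\chi_1Z_\te$. On the support of $\chi_1$, the coefficients of $L$ and their $\te$-derivatives are bounded in $W^{1,4}$. Hence $\|\chi_1\pa_\te L\zeta-L(\chi_1\zeta_\te)\|_{L^2}\le C\|\zeta\|_{H^2}$. Using the bound on $\|Z\|_{L^2}$, then \eqref{tay}, and then \eqref{Y3}, we obtain
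\begin{align*}
\|\chi_1Z_\te\|_{L^2}^2=-\langle Z,\chi_1\pa_\te L\zeta\rangle
&\le-\langle LZ,\chi_1\zeta_\te\rangle+C\ve\|\zeta\|_{H^2}\\
&\le-\int\si\,\pa_\te(\chi_1\zeta)+C\ve\|\zeta\|_{H^2}\le C\ve\|\chi_1Z_\te\|_{L^2}.
\end{align*}
This completes the proof of \eqref{Z}.
\end{proof}

We come to the key estimate. Let $G:\R\to[0,1]$ be smooth, with $G=1$ for $z\le z_0-\delta$ and $G=0$ for $z\ge z_0+\delta$. By Lemma \ref{hod}, if $\delta$ is small and $T_0$ is large, then $\Gamma\triangleq G'(\bar Y)$ is supported in $\{|c|\le d/4\}$. Extend $f(x,t)=G(\bar Y(\Psi(x,t),t))$ by $1$ inside the ring and by $0$ outside it, and put
\[
\Phi(t)\triangleq\int_{\R^2}\si f\,dx .
\]
Since $2\pi\bar Y(c)$ is the area enclosed by the curve $z=Y(\cdot,c)$, the quantity $\Phi$ measures the amount of $\si$ inside field lines of area close to $\pi r_0^2$. By \eqref{Y1},
\begin{equation}\label{Phim}
|\Phi(t)-m(r_0,t)|\le4\pi K\delta+o(1).
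\end{equation}

\begin{lemma}\label{inv}
There is an absolutely continuous function $\Phi_1$ on $J$ such that
\[
|\Phi_1|\le C(\delta)\ve,\qquad\Big|\frac d{dt}(\Phi+\Phi_1)\Big|\le C(\delta)\ve\om .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$.

\emph{Step 1. Negligible terms.} We introduce two classes of functions on $Q'$. Let $\cA$ consist of the functions $w$ with $\|w\|_{W^{1,4}}+\|w_\te\|_{W^{1,4}}\le C$. Let $\cR$ consist of the functions $r_1+\pa_\te r_2$ with $\|r_1\|_{H^1}+\|r_2\|_{H^1}\le C\om$. Both classes are preserved by taking the mean in $\te$. They are also preserved by multiplication by elements of $\cA$, because $W^{1,4}$ is an algebra of multipliers of $H^1$. By \eqref{Z} and \eqref{V}, the class $\cA$ contains $\na V_\te$, all smooth functions of $(V,\na V)$, and $\bar Y_c=\bar V_c$, $\Gamma$ and $\Gamma_c$.

Write $r\equiv0$ if
\[
\Big|\int wZ_c\,r\Big|\le C\ve\om\qquad\text{for every }w\in\cA\text{ supported in }\{|c|\le d/4\}.
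\]
This relation is preserved by multiplication by elements of $\cA$. It holds in each of the following cases:
\begin{enumerate}
\item[(a)] $r\in\cR$;
\item[(b)] $\|r\|_{L^{4/3}(Q')}\le C\ve^{1/2}\om$;
\item[(c)] $r$ is a second derivative of $Z$ in $(\te,c)$ times a function with $H^1$ norm at most $C\om$.
\end{enumerate}
Case (b) follows from \eqref{Z} and H\"older's inequality. Cases (a) and (c) follow from \eqref{Z} and the following identities for $h\in H_0^1(Q')$:
\begin{gather*}
\int Z_ch=-\int Zh_c,\qquad\int Z_ch_\te=\int Z_\te h_c,\qquad\int Z_c(\na Z_c)h=-\frac12\int Z_c^2\na h,\\
\int Z_cZ_{\te\te}h=\int\Big(\frac12Z_\te^2h_c-Z_\te Z_ch_\te\Big).
\end{gather*}
By (b) and (c), modulo $\equiv$ we may replace $Y$ by $V$ in the first factor of two kinds of products. The first is a smooth function of $(Y,\na Y)$ times a function with $L^2$ norm at most $C\om$. The second is a quasilinear second order expression in $Y$ times a function with $H^1$ norm at most $C\om$.

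\emph{Step 2. The derivative of $\Phi$.} The function $f$ is Lipschitz in $x$, and $\|f_t\|_{L^\infty(\R^2)}\le C\om$. By the equation for $\si$ and \eqref{chain},
\[
\Phi'=\int_{\R^2}\si(f_t+\na^\perp\vp\cdot\na f)\,dx=\int\si\,\Gamma S,\qquad S\triangleq Y_c\bar Y_t-\bar Y_cv,\qquad v\triangleq Y_t+\vp_\te .
\]
Here $\bar S=0$ and $\|S\|_{H^1}+\|v\|_{H^1}\le C\om$. Since $\bar S=0$, we may subtract $\si_*$ from $\si$. Then \eqref{tay} gives $\Phi'=\langle LZ,\Gamma S\rangle+O(\ve\om)$.

In the bilinear form $\langle LZ,\Gamma S\rangle$, the terms containing $Z$ or $Z_\te$ are $O(\ve\om)$ by \eqref{Z}. The terms containing $Z_cS$ or $Z_cS_\te$ are $O(\ve\om)$ by (a). Set $\alpha\triangleq F_{qq}(V,V_\te,V_c)\ge C^{-1}$. We are left with
\begin{equation}\label{main}
\Phi'=\int\Gamma\alpha Z_cS_c+O(\ve\om),\qquad
S_c=Y_{cc}\bar Y_t+Y_c\bar Y_{ct}-\bar Y_{cc}v-\bar Y_c(Y_{ct}+\vp_{c\te}).
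\end{equation}

\emph{Step 3. Three relations.} Put $\beta=\overline{1/\alpha}\in\cA$. Expanding $\cM(V)=\si_*$ and using $\bar Y=\bar V$, we find
\begin{equation}\label{e1}
V_{cc}+\si_*/\alpha\in\cA,\qquad\bar Y_{cc}+\beta\si_*\in\cA .
\end{equation}

Next, differentiate $\Pi\cM(V)=0$ in time. This gives $\Pi LV_t=0$ in $Q'$, which has the form
\[
\pa_c\Pi A_1=\pa_\te A_2+\Pi A_3,\qquad A_1=\alpha V_{ct}+F_{q\xi}V_{\te t}+F_{qz}V_t,\qquad\|A_i\|_{L^4}\le C\om .
\]
Applying $\pa_\te^{-1}$, we get $\|\pa_\te^{-1}\Pi A_1\|_{H^1(Q')}\le C\om$, so $\Pi A_1\in\cR$. The last two terms of $A_1$ also lie in $\cR$. With $\gamma\triangleq\bar A_1$, which does not depend on $\te$, it follows that
\begin{equation}\label{e2}
V_{ct}-\gamma/\alpha\in\cR,\qquad\bar Y_{ct}-\beta\gamma\in\cR .
\end{equation}

Finally, consider the last identity in \eqref{Y2}. Since $b=-F_q$, Step 1 and \eqref{e1} give
\[
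Y_cb_t\equiv-\alpha V_cY_{ct},\qquad b_cY_t\equiv-\alpha V_{cc}Y_t\equiv\si_*Y_t,\qquad\si\vp_\te\equiv\si_*\vp_\te,\qquad\Lambda_\te\equiv0 .
\]
Together with \eqref{e2}, this yields
\begin{equation}\label{e3}
\si_*v\equiv-\alpha V_cY_{ct}\equiv-V_c(\gamma+\alpha Z_{ct}).
\end{equation}

\emph{Step 4. Cancellation.} By Step 1 and \eqref{e1}--\eqref{e3}, the four terms of $S_c$ satisfy
\begin{align*}
Y_{cc}\bar Y_t&\equiv-\si_*\bar Y_t/\alpha,&
Y_c\bar Y_{ct}&\equiv\beta V_c\gamma,\\
-\bar Y_{cc}v&\equiv\beta\si_*v\equiv-\beta V_c(\gamma+\alpha Z_{ct}),&
-\bar Y_c(Y_{ct}+\vp_{c\te})&\equiv-\bar Y_c(\gamma/\alpha+Z_{ct}).
\end{align*}
The two terms $\pm\beta V_c\gamma$ cancel, and therefore
\[
\alpha S_c\equiv-(\si_*\bar Y_t+\bar Y_c\gamma)-\alpha(\alpha\beta V_c+\bar Y_c)Z_{ct}.
\]
The first bracket does not depend on $\te$. Since $\bar Z=0$, its integral against $\Gamma Z_c$ vanishes. Put $\Theta=\Gamma\alpha(\alpha\beta V_c+\bar Y_c)$. Then \eqref{main} becomes
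\[
\Phi'=-\int\Theta Z_cZ_{ct}+O(\ve\om)=-\frac12\frac d{dt}\int\Theta Z_c^2+\frac12\int\Theta_tZ_c^2+O(\ve\om).
\]
Finally, $|\Theta|\le C$, $\|\Theta_t\|_{L^2}\le C\|V_t\|_{W^{1,4}}\le C\om$ and $\|Z_c\|_{L^4}^2\le C\ve$. The lemma follows with $\Phi_1=\frac12\int\Theta Z_c^2$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

We first construct a solution, for any $I\in\R$, and then prove convergence. Norms and integrals are again taken over $\R^2$.

\medskip
\emph{Step 1. Approximate solutions.} We use the classical Galerkin method for the velocity, with exact transport. To Ohm's law we add a small electron inertia, which turns it into an ordinary differential equation.

Let $\{w_k\}$ be linearly independent divergence-free fields in $C_0^\infty$. We choose them so that every such field is a $C^1$ limit of finite combinations of the $w_k$, with supports in a fixed compact set. Let $\kappa=1/n$. In this step $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\si_0dy)$.

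We look for $u(t)\in\operatorname{span}\{w_1,\dots,w_n\}$, its flow $X$, and $f(t)\in L^2(\si_0dy)$ with $\langle f,1\rangle=0$. Set
\begin{gather*}
e=I+f,\qquad(\rho,\si,\mu,j)(X(y,t),t)=(\rho_0,\si_0,\mu_0,\si_0e)(y,t),\\
(\cN h)(y)=\int N(X(y)-X(y'))h(y')\si_0(y')\,dy' .
\end{gather*}
The equations are $X_t=u(X,t)$ and, for $1\le k\le n$,
\begin{gather}
\int\Big(\rho(u_t+u\cdot\na u)\cdot w_k+(\kappa\na u_t+2\mu Du):\na w_k\Big)dx=-\int j\,w_k\cdot\na N*j\,dx,\label{g1}\\
(\kappa e-\cN e)_t+\nu e=\lambda'(t),\qquad\lambda(0)=0.\label{g2}
\end{gather}
The scalar $\lambda'$ is the multiplier for the constraint $\langle f,1\rangle=0$. Initially $X=\mathrm{id}$, $e=j_0/\si_0$, and
\[
\int(\rho_0u\cdot w_k+\kappa\na u:\na w_k)dx=\int\rho_0u_0\cdot w_kdx .
\]

Consider the open set of maps $X\in\mathrm{id}+C_b^1$ with $\inf_{y\ne y'}|X(y)-X(y')|/|y-y'|>0$. There $\cN$ is a Hilbert-Schmidt operator, by \eqref{h2}. Its time derivative $\cN_t$ has the bounded kernel
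\[
\frac{(u(X(y))-u(X(y')))\cdot(X(y)-X(y'))}{2\pi|X(y)-X(y')|^2}.
\]
Both operators are locally Lipschitz functions of $(X,u)$. By Lemma \ref{pot}(c), $-\cN$ is nonnegative on the orthogonal complement of $1$. So the projection of \eqref{g2} onto this complement can be solved for $f_t$. Equation \eqref{g1}, written in the variable $y$ with the help of \eqref{sym}, can be solved for $u_t$. The Picard-Lindel\"of theorem gives a local solution.

Since $\cN$ is symmetric,
\[
\langle f,(\cN e)_t\rangle=\frac12\frac d{dt}\big(\langle f,\cN f\rangle-I^2\langle1,\cN1\rangle\big)+\frac12\langle e,\cN_te\rangle .
\]
By Lemma \ref{pot},
\[
-\langle f,\cN f\rangle=\|\na N*g\|_{L^2}^2,\qquad\frac12\langle1,\cN1\rangle=\cP,\qquad\frac12\langle e,\cN_te\rangle=\int j\,u\cdot\na N*j\,dx .
\]
Put $\psi=N*j+\lambda$. Testing \eqref{g1} with $u$ and \eqref{g2} with $f$, and adding, we obtain
\begin{equation}\label{gen}
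\frac d{dt}\Big(\cE+\frac\kappa2\int\Big(|\na u|^2+\frac{g^2}\si\Big)dx\Big)+\cD=0 .
\end{equation}
At $t=0$ the quantity being differentiated is at most $\cE(0)+C\kappa$, where $\cE(0)$ is the free energy of the given data. By \eqref{low}, $u$ and $f$ remain bounded for fixed $n$. So $X$ stays bi-Lipschitz on bounded time intervals, and the solution is global. In Eulerian variables, \eqref{g2} reads
\begin{equation}\label{g3}
(\si\psi-\kappa j)_t+\dv\big((\si\psi-\kappa j)u\big)=\nu j,\qquad\text{and}\qquad\frac d{dt}\int\si\psi\,dx=\nu I .
\end{equation}

\medskip
\emph{Step 2. Bounds on $[0,T]$.} We restore the index $n$. Constants may depend on $T$, but not on $n$. Let $A_n(t)=\int\si_n\ell^2dx\ge1$. Lemma \ref{wt}, the bound $\rho_n\le K\si_n$ and \eqref{gen} give
\[
|[u_n]_0|+\|\sqrt{\si_n}u_n\|_{L^2}\le C+CA_n^{1/2}\|\na u_n\|_{L^2}.
\]
As $\ell^2$ is Lipschitz, $A_n'\le C\|\sqrt{\si_n}u_n\|_{L^2}$. Hence $A_n\le C$, and $[u_n]_0$ is bounded in $L^2(0,T)$. Lemma \ref{wt} with $q=4$ and the Cauchy-Schwarz inequality now give, for $R\ge2$,
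\begin{equation}\label{tail}
\int_{|x|>R}\si_n\,dx\le\frac C{\log^2R},\qquad\int_{|x|>R}\si_n|v|^2dx\le\frac C{\log R}\big(\|\na v\|_{L^2}^2+|[v]_0|^2\big).
\end{equation}

Put $\tilde\psi_n=\psi_n-I\Psi_n$. By \eqref{gen} and \eqref{g3}, $\|\na\tilde\psi_n\|_{L^2}$ and $\int\si_n\tilde\psi_ndx$ are bounded, and hence so is $[\tilde\psi_n]_0$. Along a subsequence, for every $T$,
\begin{gather*}
u_n\rightharpoonup u\ \text{ in }L^2(0,T;H^1_\loc),\qquad\tilde\psi_n\overset*\rightharpoonup\tilde\psi\ \text{ in }L^\infty(0,T;H^1_\loc),\\
g_n/\sqrt{\si_n}\rightharpoonup h\ \text{ in }L^2(0,T;L^2).
\end{gather*}
By Lemma \ref{dl}, $(\rho_n,\si_n,\mu_n)\to(\rho,\si,\mu)$ in $C([0,T];L^r_\loc)$ for $r<\infty$. By \eqref{tail}, $\rho_n$ and $\si_n\ell$ converge in $C([0,T];L^1)$. Thus $\cP_n\to\cP$, and $\Psi_n\to\Psi$ in $C([0,T];C^1_\loc)$.

Set $\psi=\tilde\psi+I\Psi$ and $g=\sqrt\si h$. Then $\Delta\tilde\psi=g$, $\int g\,dx=0$ and $\na\tilde\psi\in L^\infty(0,T;L^2)$. By Lemma \ref{pot}(c), $\na\tilde\psi=\na N*g$, which gives \eqref{far}.

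\medskip
\emph{Step 3. Passage to the limit.} By \eqref{gen}, $\kappa j_n\to0$ in $L^\infty(0,T;L^2)$. So \eqref{g3} and the Arzel\`a-Ascoli theorem give $\si_n\psi_n\to\si\psi$ in $L^\infty(0,T;H^{-1}_\loc)$. Consequently $\si_n\psi_nu_n\to\si\psi u$ and $\si_n\psi_n^2\to\si\psi^2$ in distributions. The first limit gives \eqref{sys}$_3$. The second, together with \eqref{tail}, gives $\sqrt{\si_n}\tilde\psi_n\to\sqrt\si\tilde\psi$ in $L^2(0,T;L^2)$. By Lemma \ref{pot}(c),
\[
\int_0^T\!\!\int|\na\tilde\psi_n|^2dxdt=-\int_0^T\!\!\int g_n\tilde\psi_n\,dxdt\to-\int_0^T\!\!\int g\tilde\psi\,dxdt=\int_0^T\!\!\int|\na\tilde\psi|^2dxdt .
\]
Hence $\na\tilde\psi_n\to\na\tilde\psi$ strongly, and $j_n\na\psi_n\to j\na\psi$ in distributions.

We turn to the velocity. By \eqref{g1} and \eqref{sym}, the functions $\int(\rho_nu_n\cdot w_k+\kappa\na u_n:\na w_k)dx$ are bounded in $BV(0,T)$ for each $k$. Thus $\int\rho_nu_n\cdot w_k\,dx$ converges strongly in $L^2(0,T)$.

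Write $v_n=u_n-u=\na^\perp\zeta_n$, where $\zeta_n$ has mean zero on $B_{2R}$. Let $\chi_R\in C_0^\infty(B_{2R})$ be a standard cutoff equal to $1$ on $B_R$, and put $\hat v_n=\na^\perp(\chi_R\zeta_n)$. Then $\hat v_n\rightharpoonup0$ in $L^2(0,T;H_0^1(B_{2R}))$. By Rellich's theorem, $\hat v_n$ is approximated in $L^2(0,T;L^2)$, uniformly in $n$, by its $L^2$ projections onto $\operatorname{span}\{w_1,\dots,w_k\}$. Hence $\int_0^T\!\int\rho_nu_n\cdot\hat v_n\,dxdt\to0$. Since $\rho_nu$ converges strongly in $L^2(0,T;L^2_\loc)$, also $\int_0^T\!\int\rho_nv_n\cdot\hat v_n\,dxdt\to0$.

The difference $\hat v_n-\chi_Rv_n=\zeta_n\na^\perp\chi_R$ is supported in $\{|x|\ge R\}$. By Morrey's inequality and Lemma \ref{wt},
\[
\|\zeta_n\na\chi_R\|_{L^\infty}\le CR^{-1/2}\|v_n\|_{L^4(B_{2R})}\le C(\log R)^{1/2}\big(\|\na v_n\|_{L^2}+|[v_n]_0|\big).
\]
Combining these facts with \eqref{tail}, we get
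\[
\limsup_{n\to\infty}\int_0^T\!\!\int\rho_n|v_n|^2dxdt\le C(\log R)^{-1/2}.
\]
Letting $R\to\infty$ and using \eqref{tail} once more, we conclude that $\sqrt{\rho_n}u_n\to\sqrt\rho u$ in $L^2(0,T;L^2)$.

We can now pass to the limit in \eqref{g1}. The quantity differentiated in \eqref{gen} converges to $\cE$ in $L^1(0,T)$, and the dissipation is weakly lower semicontinuous. This gives \eqref{en}, so the limit is a global weak solution.

\medskip
\emph{Step 4. Convergence.} Let $I\ne0$ and consider any global weak solution. We use the notation and the moving frame of Section \ref{s3}. The bound \eqref{r1} follows from \eqref{dis} and \eqref{con}.

We claim that $m(r_0,t)$ has a limit as $t\to\infty$ for every $r_0>0$. If not, choose $m_0$ and $m_1$ with
\[
\liminf_{t\to\infty}m(r_0,t)<m_0<m_1<\limsup_{t\to\infty}m(r_0,t).
\]
Then $m_0>0$. By continuity, there are intervals $J=[t_1,t_2]$ as in \eqref{J}, with $t_1$ arbitrarily large, such that $m(r_0,t_1)=m_1$ and $m(r_0,t_2)=m_0$. Fix $\delta$ so small that Lemma \ref{inv} applies and $8\pi K\delta<m_1-m_0$. By \eqref{Phim} and Lemma \ref{inv},
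\[
m_1-m_0\le8\pi K\delta+o(1)+C(\delta)\Big(\ve(t_1)+\ve(t_2)+\int_{t_1}^\infty\ve\om\,dt\Big).
\]
By \eqref{dis}, the last bracket tends to zero as $t_1\to\infty$. This is a contradiction, and the claim is proved.

By Lemma \ref{res}, all weak-$*$ limit points of $\si(a(t)+\cdot,t)$ are radial and have mass one. By the claim, they give the same mass to each disc $B_{r_0}$. Hence they all coincide with one function $\si_\infty$. In view of \eqref{con}, this proves \eqref{r2}. Lemma \ref{pot}(b) then shows that $I\na^\perp\Psi(a(t)+\cdot,t)\to H_\infty$ uniformly, and \eqref{r3} follows from Lemma \ref{dec}. Theorem \ref{thm} is proved. \hfill$\Box$

\end{document}
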